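\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem*{notations}{\sc Notations}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oM}{\overline{M}}

\title{\large\textbf{On the Koch type presentation of pro-$p$ link groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

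\begin{document}
\maketitle

\begin{abstract}
\noindent
Mizusawa proved that the pro-$p$ link groups of $\Q$ and of certain imaginary
quadratic fields have Koch type presentations described by linking numbers of
primes. We give a short proof of this theorem in all its cases, including $p=2$,
by constructing the inverse of the presentation map one central step at a time.
The proof needs no rank formula, no Shafarevich kernel and no Poitou--Tate
duality. We also give a direct proof of the resulting approximation of Fitting
ideals of Iwasawa modules by pro-$2$ Fox derivatives.
\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

Fix a prime number $p$ and a number field $k$, and write $P$ for the set of
primes of $k$ above $p$. Let $S$ be a finite set of primes of $k$ whose finite
members have norm $Nv\equiv1\pmod p$. Infinite members are allowed only if they
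are real and $p=2$. If $K/k$ is algebraic, $K_S$ stands for the maximal
pro-$p$-extension of $K$ unramified outside $S$. With $k^{\cyc}$ the cyclotomic
$\Z_p$-extension of $k$, the pro-$p$ link group is
\[
\widetilde G_S(k)=\Gal((k^{\cyc})_S/k).
\]
The main result of Mizusawa \cite[Theorems 3.1 and 3.2]{Miz} is a Koch type
presentation of this group when $k$ is $\Q$ or a suitable imaginary quadratic
field. It was extended to other fields in \cite{EM} (cf.\ also \cite{MO}).
Our aim is a simpler proof of the result of \cite{Miz}.

The proof in \cite{Miz} follows the method of Koch \cite{Koch}, as adapted by
Salle \cite{Sal} and Blondeau--Lebacque--Maire \cite{BLM}. It computes the
generator rank in terms of a Kummer group, embeds the kernel of the localization
map on $H^2(\widetilde G_S(k),\F_p)$ in the dual of that group, and then applies
a cohomological criterion for a system of relations to be complete. We replace
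these three steps by one induction. It shows that every solution of the proposed
relations in a finite $p$-group comes from a homomorphism defined on
$\widetilde G_S(k)$.

The tool for the induction is classical. Correcting a central lift by a global
character is the method of Scholz and Reichardt, and over $\Q$ the version with
prescribed restrictions to inertia groups is found in
\cite[Proposition 2.1.7]{Ser} (cf.\ also Tate's lifting theorem in
\cite[\S6]{Ser77}). Embedding problems were used to study relations of Galois
groups by Liu--Wood--Zureick-Brown \cite{LWZ} and Liu \cite{Liu}. The argument
closest to ours is the proof of \cite[Theorem 1.1]{Liu}. That theorem concerns
groups with ramification and splitting conditions but no cyclotomic condition,
and its proof goes through the Poitou--Tate sequence, a Kummer group and the
generator rank formula. The simplification here comes from prescribing the lift
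on the whole inertia group also at the primes which carry the generators. This
one requirement gives the cyclotomic condition at $p$ and the correct images of
the generators at once.

In Section \ref{sec:lift}, we state the standard facts that we use, and prove
the lifting lemma in the form we need.

In Section \ref{sec:pres}, we prove the presentation (Theorems \ref{thm:Q} and
\ref{thm:k}). The induction is Proposition \ref{prop:main}, and the linking
numbers come from the product formula, as in \cite{Koch,Miz}.

In Section \ref{sec:Fox}, which is not needed for the presentation, we shorten
the proof of its principal application \cite[Theorem 4.4]{Miz}
(Theorem \ref{thm:Fox}).

\begin{notations}
Homomorphisms are continuous, subgroups of profinite groups are closed, and
generation is meant topologically. We put $[a,b]=a^{-1}b^{-1}ab$. A
\emph{character} is a homomorphism to $\F_p$. As in \cite{Koch,Miz}, a
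presentation $1\to R\to F\to G\to1$ by a free pro-$p$ group $F$ is
\emph{minimal} if $F$ and $G$ have the same generator rank, i.e.,
$R\subset F^p[F,F]$.
\end{notations}

%------------------------------------------------------------------------------
\section{Characters and central lifts}\label{sec:lift}

Let $h$ be the class number of $k$ and $O_k$ its ring of integers. From now on
we are in one of the following cases, each with a distinguished subset
$\varSigma\subset S$.
\begin{itemize}
\item[$\cdot$] $p\ne2$, $k=\Q$, and $\varSigma=\emptyset$.
\item[$\cdot$] $p=2$, $k=\Q$, and $\varSigma=\{\infty\}$ or $\varSigma=\{q\}$
with a prime $q\equiv3\pmod4$.
\item[$\cdot$] $p\ne2$, $k$ is imaginary quadratic, $p\nmid h$,
$(p,k)\ne(3,\Q(\sqrt{-3}))$, and $\varSigma=\emptyset$.
\end{itemize}
Put $G=\widetilde G_S(k)$ and $V=(S\setminus\varSigma)\cup P$.

\subsection{Class field theory.}
Let $\cG$ be the absolute Galois group of $k$. For each prime $v$, fix an
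extension of $v$ to the algebraic closure, with decomposition and inertia groups
$D_v\supset I_v$, and let $U_v$ be the unit group of $k_v$. For infinite $v$ we
put $I_v=D_v$ and $U_v=k_v^\times$. A homomorphism on $D_v$ is \emph{unramified}
if it kills $I_v$. The arithmetic input consists of the following textbook facts
(cf.\ \cite[Chapters VI and VII]{CF} and \cite[(7.5.3), (8.1.17)]{NSW}).
\begin{itemize}
\item[(F1)] The local reciprocity map $\theta_v:k_v^\times\to D_v^{\ab}$ sends
$U_v$ onto the image of $I_v$, and sends uniformizers to Frobenius elements. If
$k_v=\Q_p$ and $a\in U_v$, then $\theta_v(a^{-1})$ raises $p$-power roots of
unity to the power $a$.
\item[(F2)] The product of the $\theta_v$ is a map from the id\`ele group $J_k$
to $\cG^{\ab}$ which kills $k^\times$. It identifies the characters of $\cG$
with those of $J_k/k^\times$.
\item[(F3)] An element of the Brauer group of a number field is determined by
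its local invariants, and their sum is zero.
\item[(F4)] If $v$ is finite and $Nv\equiv1\pmod p$, the inertia subgroup of the
maximal pro-$p$ quotient of $D_v$ is isomorphic to $\Z_p$, and Frobenius
elements act on it by $t\mapsto t^{Nv}$.
\end{itemize}
We also write $\theta_v$ for its composite with any natural map from $D_v^{\ab}$
to an abelian Galois group.

\subsection{Local Galois groups.}
For finite $v$, let $k_v^{\ur}$ be the unramified $\Z_p$-extension of $k_v$, and
put $k_v^{\cyc}=k^{\cyc}k_v$. Define a quotient $H_v$ of $D_v$ by
\[
H_v=\begin{cases}
\text{the maximal pro-$p$ quotient of $D_v$}&\text{if $v\in S$},\\
\Gal(k_v^{\ur}k_v^{\cyc}/k_v)&\text{if $v\notin S$ is finite},\\
1&\text{if $v\notin S$ is infinite}.
\end{cases}
\]
In every case, the unramified characters of $D_v$ factor through $H_v$.

\begin{lemma}\label{lem:local}
A homomorphism from $\cG$ to a pro-$p$ group factors through $G$ if and only if
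its restriction to $D_v$ factors through $H_v$ for every $v\notin S$.
\end{lemma}

\begin{proof}
The fixed field $K$ of the kernel lies in $(k^{\cyc})_S$ if and only if
$Kk^{\cyc}/k^{\cyc}$ is unramified above each $v\notin S$. For finite $v$, this
means that $Kk_v$ lies in the maximal unramified pro-$p$-extension of
$k_v^{\cyc}$, which is $k_v^{\ur}k_v^{\cyc}$. For infinite $v$, it means that
$Kk_v=k_v$, since $v$ splits completely in $k^{\cyc}$.
\end{proof}

In particular, there are natural maps $H_v\to G$ for all $v$. For finite $v$,
the $\Z_p$-extensions $k_v^{\ur}$ and $k_v^{\cyc}$ coincide exactly when
$v\notin P$. So for $v\notin S\cup P$, the group $H_v$ is $\Z_p$ or $1$, with
trivial inertia subgroup. For $v\in P$ it is $\Z_p^2$, with inertia subgroup
$\Z_p$. Together with (F4), this shows that for $v\in V$ we have
$H_v=\langle t_v\rangle\rtimes\langle s_v\rangle\simeq\Z_p\rtimes\Z_p$, where
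$t_v$ is any generator of the inertia subgroup and $s_v$ is any Frobenius
element. Thus, as a pro-$p$ group,
\begin{equation}\label{eq:Hv}
H_v=\langle\, t_v,s_v\mid s_vt_vs_v^{-1}=t_v^{n_v}\,\rangle,\qquad
n_v=\begin{cases}Nv&\text{if }v\in S\setminus\varSigma,\\
1&\text{if }v\in P.\end{cases}
\end{equation}

\subsection{Lifts with prescribed inertia.}

\begin{lemma}\label{lem:char}
For each $v\notin\varSigma$, let $\chi_v$ be a character of $D_v$, unramified
for almost all $v$. Then exactly one character $\chi$ of $\cG$ agrees with
$\chi_v$ on $I_v$ for all $v\notin\varSigma$.
\end{lemma}

\begin{proof}
The group $(\prod_vU_v)/O_k^\times$ is open in $J_k/k^\times$, and its index $h$
is prime to $p$. Hence its characters extend uniquely to $J_k/k^\times$. By
(F2), characters of $\cG$ therefore correspond bijectively to families of
characters $\psi_v$ of $U_v$, almost all zero, such that $\sum_v\psi_v$ kills
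$O_k^\times$. By (F1), the condition on $\chi$ is that
$\psi_v=\chi_v\circ\theta_v|_{U_v}$ for $v\notin\varSigma$.

If $p\ne2$, then $O_k^\times$ is finite of order prime to $p$, so it is killed
automatically. If $p=2$, then $O_k^\times=\{\pm1\}$, and for the prime
$u\in\varSigma$ the group $U_u/U_u^2$ has order $2$ and is generated by $-1$. So
exactly one choice of $\psi_u$ gives $\sum_v\psi_v(-1)=0$.
\end{proof}

\begin{lemma}[cf.\ {\cite[\S2.1]{Ser}}]\label{lem:lift}
Let $Z$ be a central subgroup of order $p$ of a finite group $E$, and let
$\overline\varphi:\cG\to E/Z$ be a homomorphism. For each $v\notin\varSigma$,
let $\varphi_v:D_v\to E$ be a homomorphism lifting $\overline\varphi|_{D_v}$,
unramified for almost all $v$. Then $\overline\varphi$ lifts to a homomorphism
$\varphi:\cG\to E$ such that, for every $v\notin\varSigma$, $\varphi|_{D_v}$ is
the product of $\varphi_v$ and an unramified character $D_v\to Z\simeq\F_p$.
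\end{lemma}

\begin{proof}
The obstruction to lifting $\overline\varphi$ is the pullback
$c\in H^2(\cG,\F_p)$ of the class of the extension $E\to E/Z$. By hypothesis,
$c$ vanishes on $D_v$ for $v\notin\varSigma$. Restrict $c$ to $k'=k(\zeta_p)$,
where Kummer theory identifies $H^2(k',\F_p)$ with the $p$-torsion of $\Br(k')$.
If $p\ne2$, all local invariants of the restriction vanish. If $p=2$, then
$k'=\Q$ and all but possibly one vanish. In both cases the restriction is zero
by (F3). Since $p\nmid[k':k]$, we get $c=0$.

Let $\varphi'$ be a lift. It has finite image, so it is unramified at almost all
primes. As $Z$ is central, $\varphi_v=\chi_v\cdot\varphi'|_{D_v}$ with
characters $\chi_v:D_v\to Z$, almost all unramified. Take $\chi$ from
Lemma \ref{lem:char}, and put $\varphi=\chi\cdot\varphi'$.
\end{proof}

%------------------------------------------------------------------------------
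\section{Finite presentation}\label{sec:pres}

\subsection{Koch type presentation.}
We first recall the linking numbers. For $v\in V$, choose a generator $\beta_v$
of the ideal $v^h$, positive if $k=\Q$. For finite $u\in S$, choose a primitive
root $\alpha_u\in O_k$ modulo $u$. For $u\in P$, choose $\alpha_u\in U_u$ such
that $\theta_u(\alpha_u)$ generates the inertia subgroup of $H_u$. When
$k_u=\Q_p$, (F1) shows that the kernel of $\theta_u:U_u\to H_u$ consists of the
roots of unity, and we take $\alpha_u=\kappa^{-1}$, where $\kappa=1+p$ for
$p\ne2$ and $\kappa=5$ for $p=2$.

Put $\lk(v,v)=0$. For finite $u\in S\cup P$ with $u\ne v$, let $\lk(v,u)$ satisfy
\begin{equation}\label{eq:lk}
\begin{aligned}
\beta_v^{-1}&\equiv\alpha_u^{\lk(v,u)}\pmod u,
&\quad&0\le\lk(v,u)<Nu,&\quad&\text{if }u\in S,\\
\theta_u(\beta_v)^{-1}&=\theta_u(\alpha_u)^{\lk(v,u)}\ \text{ in }H_u,
&&\lk(v,u)\in\Z_p,&&\text{if }u\in P.
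\end{aligned}
\end{equation}
These are the definitions of \cite[\S3.1]{Miz}, where the group
$\theta_u(U_u)\subset H_u$ for $u\in P$ is written as a quotient
$\mathcal U_u/\widetilde{\mathcal U}_u$ of the local units. For $k=\Q$, the
second line says that $\ell=(1+p)^{\lk(\ell,p)}$ if $p\ne2$, and
$\ell=(-1)^{(\ell-1)/2}5^{\lk(\ell,2)}$ if $p=2$. Let $\widetilde v$ be the
prime of $(k^{\cyc})_S$ given by the fixed extension of $v$.

\begin{theorem}[{\cite[Theorem 3.1]{Miz}}]\label{thm:Q}
Let $k=\Q$, $\ell_0=p$ and $S=\{\ell_1,\dots,\ell_d\}\sqcup\varSigma$ with
primes $\ell_i\equiv1\pmod p$ for $1\le i\le d$. Here $\varSigma=\emptyset$ if
$p\ne2$, and $\varSigma$ is $\{\infty\}$ or $\{q\}$ with $q\equiv3\pmod4$ if
$p=2$. Let $F$ be the free pro-$p$ group on $x_0,\dots,x_d$. There are a minimal
presentation
\[
1\longrightarrow R\longrightarrow F\stackrel{\pi}{\longrightarrow}
\widetilde G_S(\Q)\longrightarrow1
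\]
and elements $y_0,\dots,y_d\in F$ with the following properties.
\begin{enumerate}
\item $\pi(x_i)$ generates the inertia group of $\widetilde\ell_i$, and
$\pi(y_i)$ is a Frobenius automorphism of $\widetilde\ell_i$.
\item $R$ is normally generated by $r_0=[x_0^{-1},y_0^{-1}]$ and
$r_i=x_i^{\ell_i-1}[x_i^{-1},y_i^{-1}]$ for $1\le i\le d$.
\item Modulo $[F,F]$,
\[
y_i\equiv\begin{cases}
\prod_{j=0}^dx_j^{\lk(\ell_i,\ell_j)}
&\text{if $\varSigma=\emptyset$ or $\{\infty\}$},\\[1mm]
x_0^{\lk(\ell_i,\ell_0)}
\prod_{j=1}^dx_j^{\lk(\ell_i,\ell_j)+\frac{\ell_j-1}2\lk(\ell_i,q)}
&\text{if $\varSigma=\{q\}$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{Miz}}]\label{thm:k}
Let $p\ne2$, and let $k$ be imaginary quadratic with $p\nmid h$ and
$(p,k)\ne(3,\Q(\sqrt{-3}))$. Let $F$ be the free pro-$p$ group on
$\{x_v\}_{v\in S\cup P}$. There are a minimal presentation
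\[
1\longrightarrow R\longrightarrow F\stackrel{\pi}{\longrightarrow}
\widetilde G_S(k)\longrightarrow1
\]
and elements $y_v\in F$ $(v\in S\cup P)$ with the following properties.
\begin{enumerate}
\item $\pi(x_v)$ generates the inertia group of $\widetilde v$, and $\pi(y_v)$
is a Frobenius automorphism of $\widetilde v$.
\item $R$ is normally generated by $[x_v^{-1},y_v^{-1}]$ for $v\in P$ and
$x_v^{Nv-1}[x_v^{-1},y_v^{-1}]$ for $v\in S$.
\item $y_v\equiv\prod_{u\in S\cup P}x_u^{\lk(v,u)}\pmod{[F,F]}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorems \ref{thm:Q} and \ref{thm:k}.}
For each $v\in V$, take any $t_v,s_v\in H_v$ as in (\ref{eq:Hv}), with images
$\tau_v,\sigma_v\in G$. Let $F$ be the free pro-$p$ group on $\{x_v\}_{v\in V}$,
and define $\pi:F\to G$ by $\pi(x_v)=\tau_v$.

\begin{proposition}\label{prop:main}
The map $\pi$ is surjective. For any choice of $y_v\in\pi^{-1}(\sigma_v)$, its
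kernel is normally generated by the elements
$r_v=x_v^{n_v-1}[x_v^{-1},y_v^{-1}]$ with $v\in V$.
\end{proposition}

\begin{proof}
A character of $G$ which kills every $\tau_v$ is unramified outside $\varSigma$,
so it is zero by the uniqueness in Lemma \ref{lem:char}. Since $G$ is a pro-$p$
group, $\pi$ is surjective.

We have $r_v=x_v^{n_v}(y_vx_vy_v^{-1})^{-1}$, so $\pi(r_v)=1$ by (\ref{eq:Hv}).
A normal subgroup of $F$ is the intersection of the open normal subgroups
containing it. Hence it remains to prove the following assertion.
\begin{quote}
\emph{If $f$ is a homomorphism from $F$ to a finite $p$-group $E$ which kills
all $r_v$, then $f=\varphi\circ\pi$ for some homomorphism $\varphi:G\to E$.}
\end{quote}
We use induction on $|E|$, the case $E=1$ being trivial. Let $Z$ be a central
subgroup of $E$ of order $p$. By induction, there is
$\overline\varphi:G\to E/Z$ with $\overline\varphi\circ\pi=f\bmod Z$. For each
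$v\notin\varSigma$, we lift the composite $H_v\to G\to E/Z$ to a homomorphism
$\varphi_v:H_v\to E$. If $v\in V$, we put
\[
\varphi_v(t_v)=f(x_v),\qquad\varphi_v(s_v)=f(y_v).
\]
This is well defined by (\ref{eq:Hv}) because $f(r_v)=1$, and it is a lift
because $\pi(x_v)=\tau_v$ and $\pi(y_v)=\sigma_v$. If $v\notin S\cup P$, then
$H_v$ is $\Z_p$ or $1$, so a lift exists, and it is unramified.

Regard $\overline\varphi$ and $\varphi_v$ as maps on $\cG$ and $D_v$, and take
$\varphi:\cG\to E$ from Lemma \ref{lem:lift}. For $v\notin\varSigma$, the map
$\varphi|_{D_v}$ is the product of $\varphi_v$ and an unramified character, so
it factors through $H_v$. Thus $\varphi$ factors through $G$ by
Lemma \ref{lem:local}. Moreover $\varphi=\varphi_v$ on $I_v$, so
$\varphi(\tau_v)=\varphi_v(t_v)=f(x_v)$ for all $v\in V$. Therefore
$\varphi\circ\pi=f$.
\end{proof}

Since $n_v\equiv1\pmod p$, every $r_v$ lies in $F^p[F,F]$, and the presentation
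is minimal. Properties 1 and 2 of both theorems are now proved, for arbitrary
$t_v$, $s_v$ and $y_v$.

For property 3 we specify these elements. The element $\theta_v(\alpha_v)$
generates the inertia subgroup of $H_v^{\ab}$, and $\beta_v$ has valuation
$h\in\Z_p^\times$ at $v$. So we can choose the inertia generator $t_v$ and the
Frobenius element $s_v$ with images $\theta_v(\alpha_v)^{1/h}$ and
$\theta_v(\beta_v)^{1/h}$ in $H_v^{\ab}$.

We now compute in $G^{\ab}$, where $\prod_u\theta_u(\beta_v)=1$ by (F2). The
factor at a finite $u\notin S\cup P$ is trivial, because $u$ is unramified and
$\beta_v\in U_u$. The factor at infinity is trivial, because $k$ is imaginary or
$\beta_v>0$. For finite $u\in S$, the map $\theta_u$ kills the principal units,
since $u\nmid p$. Hence (\ref{eq:lk}) gives
\begin{equation}\label{eq:prod}
\theta_v(\beta_v)=\prod_{u\in S\cup P,\ u\nmid\infty}
\theta_u(\alpha_u)^{\lk(v,u)}.
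\end{equation}
If $\varSigma$ is $\emptyset$ or $\{\infty\}$, taking $h$th roots yields
$\sigma_v=\prod_{u\in V}\tau_u^{\lk(v,u)}$.

If $\varSigma=\{q\}$, then $h=1$ and (\ref{eq:prod}) has the extra factor
$\theta_q(\alpha_q)^{\lk(v,q)}$. As $(q-1)/2$ is odd, $\theta_q(\alpha_q)$ has
order at most $2$ and equals $\theta_q(-1)$. Also $\theta_2(-1)=1$ as noted
above, and $\theta_\infty(-1)=1$ since $\infty\notin S$. So the product formula
for $-1$ gives
\[
\theta_q(\alpha_q)=\prod_{j=1}^d\theta_{\ell_j}(-1)
=\prod_{j=1}^d\tau_{\ell_j}^{(\ell_j-1)/2},
\]
which we substitute in (\ref{eq:prod}).

In every case, $\sigma_v$ is congruent modulo $[G,G]$ to the image of the word
in property 3. Since $\pi([F,F])=[G,G]$, some $y_v\in\pi^{-1}(\sigma_v)$ is
congruent to that word modulo $[F,F]$. This proves Theorems \ref{thm:Q} and
\ref{thm:k}. \qed

\begin{remark}
For $v\in P$, the inflation map $H^2(H_v,\F_p)\to H^2(D_v,\F_p)$ need not be
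injective. For this reason the proof of \cite[Theorem 2.5]{Miz} divides $P$ into
two parts. It also uses a local lemma of \cite{BLM} and the Hasse principle for
$p$th powers. None of this is needed above, because the cohomology of $H_v$ and
of $G$ never occurs. The rank estimates of \cite[\S2]{Miz} hold over arbitrary
number fields, and we do not reprove them in that generality.
\end{remark}

%------------------------------------------------------------------------------
\section{Alexander invariants in Iwasawa theory}\label{sec:Fox}

\subsection{Approximation of the Fitting ideal.}
We use the setting of \cite[\S4.2]{Miz}. Take $p=2$ and $d\ge1$ in
Theorem \ref{thm:Q}. Let $K$ be the quadratic subfield of $\Q_S$ ramified at all
of $\ell_1,\dots,\ell_d$, with discriminant $D\equiv1\pmod4$. Put
$\varepsilon=1$ if $D\equiv1\pmod8$, and $\varepsilon=0$ if $D\equiv5\pmod8$.
We have
\[
\Gal(K^{\cyc}/\Q)=\Gal(K^{\cyc}/K)\times\Gal(K^{\cyc}/\Q^{\cyc})
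\simeq\Z_2\times\Z/2\Z.
\]
The first factor is the inertia group at $2$, and the second is the inertia
group at each of $\ell_1,\dots,\ell_d$. So $x_0$ maps to a generator $\gamma$ of
the first factor, and $x_1,\dots,x_d$ map to the generator of the second. By
(F1) and our choice of $t_2$, the action of $\gamma$ on $\Q^{\cyc}$ is induced
by $\zeta\mapsto\zeta^5$, as in \cite{Miz}. Put $\varLambda=\Z_2[[T]]$ and
$\fm=(2,T)$. The Iwasawa module
\[
X=\Gal((K^{\cyc})_\varSigma/K^{\cyc})^{\ab}
\]
is a $\varLambda$-module on which $1+T$ acts as conjugation by $\gamma$. Let
$E_0(X)$ be its initial Fitting ideal.

Let $\oF$ be the quotient of $F$ by the relations $x_1^2=\dots=x_d^2=1$, with
lower central series $\oF=\oF_1\supset\oF_2\supset\cdots$. We keep the letters
$x_i,y_i$ for the images in $\oF$, and put $\rho_i=[x_i^{-1},y_i^{-1}]\in\oF$.
Let $\oH\supset\oM$ be the kernels of the maps from $\oF$ to $\Gal(K/\Q)$ and to
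$\Gal(K^{\cyc}/\Q)$. Then $\oH$ is the free pro-$2$ group on
\[
w_{01}=x_0,\qquad w_{02}=x_d^{-1}x_0x_d,\qquad w_j=x_jx_d\quad(1\le j<d).
\]
Indeed, in terms of these elements and $x_d$, the defining relations of $\oF$
say that $x_d$ is an involution which exchanges $w_{01},w_{02}$ and inverts each
$w_j$. Let $\varPhi:\Z_2[[\oH]]\to\varLambda$ be the $\Z_2$-algebra map sending
$w_{01},w_{02}$ to $1+T$ and each $w_j$ to $1$. The Fox derivatives
$\partial=\partial/\partial w:\oH\to\Z_2[[\oH]]$ are the continuous maps with
$\partial(gg')=\partial g+g\,\partial g'$ which take the value $1$ on $w$ and
$0$ on the other free generators (cf.\ \cite[Chapter 8]{Mor}).

\begin{theorem}[{\cite[Theorem 4.4]{Miz}}]\label{thm:Fox}
Let $n\ge3$ and $c=n-1-\varepsilon$. For $0\le i\le d$, let $\rho_{i,n}\in\oH$
be congruent to $\rho_i$ modulo
\[
\mathfrak M^{(n)}=\oM^{2^c}\,[\oM,\oM]\prod_{j=2}^n\oF_j^{\,2^{n-j}}.
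\]
Then $E_0(X)+\fm^c$ is generated by $\fm^c$ and the $d\times d$ minors of
\[
Q_n=\Big(\varPhi\Big(\frac{\partial\rho_{i,n}}{\partial w}\Big)\Big)_{w,i},
\qquad w\in\{w_{01},w_1,\dots,w_{d-1}\},\quad0\le i\le d.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:Fox}.}
As in \cite{Miz}, we present $X$ as a quotient of $A=\oM^{\ab}$, written
additively. We then read the Fox derivatives as coordinates on $A$, which avoids
the Crowell sequence. A computation of $\rho_0$ replaces the genus theory of
\cite[Lemma 4.5]{Miz}.

The elements $e_0=w_{01}w_{02}^{-1}=[x_0^{-1},x_d^{-1}]$ and $e_j=w_j$
$(1\le j<d)$ generate $\oM$ as a normal subgroup of $\oH$. So they generate $A$
over $\varLambda$, where $1+T$ acts by $m\mapsto x_0mx_0^{-1}$. For $m\in\oM$,
let $\nabla m\in\varLambda^d$ have the coordinates
$\varPhi(\partial m/\partial w)$ with $w\in\{w_{01},w_1,\dots,w_{d-1}\}$. The
product rule gives $\nabla(mm')=\nabla m+\nabla m'$ and
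$\nabla(x_0mx_0^{-1})=(1+T)\nabla m$, and the $\nabla e_j$ are the standard
basis vectors. Hence $\nabla$ induces an isomorphism $A\simeq\varLambda^d$.

Conjugation by $x_d$ is $\varLambda$-linear on $A$ and inverts each $e_j$, so it
acts as $-1$. Consequently $g-1$ acts on $A$ as an element of $\fm$ for every
$g\in\oF$.

The field $(K^{\cyc})_\varSigma$ is the largest subextension of
$(\Q^{\cyc})_S/K^{\cyc}$ unramified above $\ell_1,\dots,\ell_d$. The inertia
groups to be killed are the conjugates of the groups $\langle\pi(x_i)^2\rangle$
with $1\le i\le d$. By Theorem \ref{thm:Q}, $\Gal((K^{\cyc})_\varSigma/\Q)$ is
therefore $\oF$ modulo the relations $\rho_0,\dots,\rho_d$. Since
$\oF_2\subset\oM$, all $\rho_i$ and $\rho_{i,n}$ lie in $\oM$. Put
\[
B=\sum_i\varLambda\rho_i\subset A,\qquad B'=\sum_i\varLambda\rho_{i,n}\subset A.
\]
Then $X\simeq A/B$, while $Q_n$ is a presentation matrix of $A/B'$. Fitting
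ideals commute with the base change $\varLambda\to\varLambda/\fm^c$, so it
suffices to show that
\begin{equation}\label{eq:goal}
B+\fm^cA=B'+\fm^cA.
\end{equation}

The group $\oF$ is generated by $x_0$, $x_d$ and $\oM$. So $\oF_2$ is normally
generated by $e_0$ and $[\oM,\oF]$, and its image in $A$ lies in
$\varLambda e_0+\fm A$. By induction, the image of $\oF_j$ lies in
$\fm^{j-2}e_0+\fm^{j-1}A$ for all $j\ge2$. It follows that
\begin{equation}\label{eq:err}
\rho_i-\rho_{i,n}\in\fm^{n-2}e_0+\fm^cA\qquad(0\le i\le d).
\end{equation}
If $\varepsilon=1$, then $c=n-2$, and (\ref{eq:goal}) follows.

Suppose that $\varepsilon=0$, so that $c=n-1$. Then $2$ is inert in $K$, and the
Frobenius automorphism $\pi(y_0)$ is nontrivial on $K$. Hence $y_0=mx_dx_0^z$
with $m\in\oM$ and $z\in\Z_2$, and
\[
\rho_0=x_0y_0x_0^{-1}y_0^{-1}=(x_0mx_0^{-1})\,e_0\,m^{-1},
\]
whose class in $A$ is $e_0+Tm$. As $n\ge3$, (\ref{eq:err}) now shows that
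$\rho_0\equiv\rho_{0,n}\equiv e_0\pmod{\fm A}$. Multiplying by $\fm^{n-2}$, we
see that both sides of (\ref{eq:goal}) contain $\fm^{n-2}e_0$. So
(\ref{eq:goal}) again follows from (\ref{eq:err}). \qed

%------------------------------------------------------------------------------
\end{document}
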